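\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsopn}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem~\ref{thm:main}}
\newtheorem*{thmB}{Theorem~\ref{thm:sharp}}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{prob}[thm]{Problem}

\DeclareMathOperator{\stab}{Stab}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}

\newcommand{\mainstatement}{%
Let $G$ be virtually $\Z^n$, with $n\geq1$, acting properly and without inversions on a CAT(0) cube complex $X$.
Then $G$ stabilizes an isometrically embedded product $Y=\prod_{i=1}^mC_i$ of $m\geq n$ strings of cubes, whose hyperplanes have codimension-1 stabilizers, such that:
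\begin{enumerate}
\item $G$ cocompactly stabilizes a contractible, isometrically embedded subcomplex of $Y$.
\item A finite index subgroup of $G$ cocompactly stabilizes an isometrically embedded combinatorial $n$-flat in $Y$.
\item If $G$ is torsion-free and $N\geq4n+4$ is a multiple of $4$, then $G$ cocompactly stabilizes a combinatorial $n$-flat in $Y_N$.
\item If $G$ is torsion-free and $n\leq2$, then $G$ cocompactly stabilizes a combinatorial $n$-flat in $Y$ itself.
\end{enumerate}}

\newcommand{\sharpstatement}{%
For each $n\geq2$ there is a free, cocompact action of $\Z^n$ without inversions on a CAT(0) cube complex $X$ of dimension $n+1$ with the following property.
If $X_N$ has an invariant subcomplex $F$ homeomorphic to $\R^n$, then $N\geq\sqrt{n-1}$.
When $n=2$, no such $F$ is isometrically embedded, for any $N$.}

\begin{document}
\title{A Combinatorial Flat Theorem for Cube Complexes}
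\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a torsion-free virtually $\Z^n$ group act properly and without inversions on a CAT(0) cube complex.
We prove that after $\lceil\log_2(n+1)\rceil+2$ cubical subdivisions the group stabilizes a subcomplex homeomorphic to $\R^n$, which each hyperplane meets in at most one copy of $\R^{n-1}$.
This number is optimal up to a factor of $2+o(1)$.
Subdivision can always be avoided if and only if $n\leq2$, and the case $n=2$ solves a problem of Wise.
The flat can be isometrically embedded if one passes to a finite index subgroup, but not in general otherwise.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X$ is a CAT(0) cube complex, possibly of infinite dimension; see~\cite{Sageev,Roller} for background.
A subcomplex is \emph{isometrically embedded} if its $1$-skeleton is isometrically embedded in that of $X$.
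Groups act by cubical automorphisms.
An action is \emph{proper} if cubes have finite stabilizers, and is \emph{without inversions} if no element exchanges the two halfspaces of a hyperplane.
We write $X_N$ for the complex obtained by cutting every $k$-cube into $N^k$ equal cubes.
Thus $X_{2^s}$ is the result of $s$ cubical subdivisions.

A \emph{string of cubes} is a bi-infinite sequence of cubes of positive dimension, each attached to the next at a $0$-cube, with the two attaching points of each cube antipodal.
A \emph{combinatorial $n$-flat} is a subcomplex homeomorphic to $\R^n$ whose intersection with each hyperplane is empty or homeomorphic to $\R^{n-1}$.

Haglund proved that a free action of $\Z$ without inversions preserves a combinatorial geodesic~\cite{Haglund}.
Woodhouse extended this to proper actions of virtually $\Z^n$ groups by finding an invariant, isometrically embedded product of quasilines~\cite[Theorem~4.3]{Woodhouse}.
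That product need not be cocompact, and its dimension may be far larger than $n$.
He also found an invariant copy of $\R^n$, but it is not a subcomplex.
We strengthen his theorem as follows.

\begin{thmA}
\mainstatement
\end{thmA}

The restrictions in (2), (3) and (4) cannot be dropped.
Torsion is dealt with in Example~\ref{ex:torsion}, and the other restrictions by our second result.

\begin{thmB}
\sharpstatement
\end{thmB}

\begin{cor}
Let $s(n)$ be the least number of cubical subdivisions after which every proper action without inversions of a torsion-free virtually $\Z^n$ group preserves a combinatorial $n$-flat.
Then $s(n)=0$ if and only if $n\leq2$, and for $n\geq2$
\[
\tfrac12\log_2(n-1)\ \leq\ s(n)\ \leq\ \lceil\log_2(n+1)\rceil+2.
\]
\end{cor}

\noindent
The upper bound depends neither on the action nor on the dimension of $X$.
We have not determined where the optimal $N$ lies between $\sqrt{n-1}$ and $4n+4$.

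Genevois generalized Woodhouse's theorem to actions that need not be proper, and to polycyclic groups, using invariant median subalgebras~\cite{Genevois}.
In general these cannot be cocompact, as Azuelos and Hagen explain in~\cite{AH}.
Parts (1) and (2) hold for all actions of virtually polycyclic groups without inversions; see Corollary~\ref{cor:polycyclic}.
Azuelos and Hagen obtain invariant bilipschitz flats in finite rank median spaces~\cite[Proposition~1.1]{AH}, and remark without proof that in a cube complex such a flat can be chosen to be an isometrically embedded subcomplex.
Theorem~\ref{thm:sharp} shows that this remark requires passing to a finite index subgroup.
It also shows that there need be no invariant, isometrically embedded copy of the standard cubulation of $\R^2$, which Haglund had asked for in~\cite[Question~1.7]{Haglund}.

The following problem of Wise was left open in~\cite{Woodhouse}.

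\begin{prob}\label{prob:Wise}
Given a free action of $\Z^2$ on a CAT(0) cube complex $X$, is there an equivariant map to $X$ from a square complex homeomorphic to $\R^2$ that is injective on the set of hyperplanes?
\end{prob}

Part (4) answers this positively for actions without inversions, and the map is an embedding.
Inversions must be excluded, by Example~\ref{ex:inversion}.

Following~\cite{Woodhouse}, we compare the hyperplanes of $X$ with affine hyperplanes in $\R^n$.
An arrangement in general position is dual to a cubulation of $\R^n$, as in de Bruijn's construction of rhombus tilings~\cite{deBruijn}, and this gives (2).
The difficulty in (3) is that an invariant arrangement need not admit any invariant affine perturbation in general position.
For instance, $G$ may permute several hyperplanes of $X$ that determine the same affine hyperplane.
We therefore bend the hyperplanes, in such a way that all cells of the arrangement remain convex.
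Cubical approximations of submanifolds of Euclidean space, without group actions, appear in~\cite{Funar,BHV}; we do not use them.
The lower bound rests on Lawrence's lopsided sets~\cite{Lawrence}.

\section{Dual Arrangements}

Let $G$ act on $X$ without inversions.
We label the halfspaces of each hyperplane $\Lambda$ as $\Lambda^+,\Lambda^-$ so that $(g\Lambda)^+=g\Lambda^+$, and regard them as sets of $0$-cubes.
A cube is determined by its \emph{sign vector}, which is $0$ on the hyperplanes crossing it and records the side containing it on the others.
We use the following standard facts~\cite{Sageev,Roller}.
A choice of one halfspace for each hyperplane is a $0$-cube if the chosen halfspaces pairwise intersect and some $0$-cube lies in all but finitely many of them.
A sign vector with finitely many zeros is a cube if every way of replacing the zeros by signs gives a $0$-cube.
An edge path is geodesic if and only if it crosses no hyperplane twice.

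\begin{lem}\label{lem:dual}
Let $\mathcal D$ be a locally finite partition of $\R^k$ into bounded, relatively open, convex polyhedra, called cells, such that the closure of each cell is a union of cells.
Let $D\mapsto c(D)$ be a bijection from $\mathcal D$ to the cubes of a subcomplex $F$, such that $D\subseteq\overline{D'}$ if and only if $c(D')\subseteq c(D)$.
Then there is a homeomorphism $\R^k\to F$ that, for each hyperplane $\Lambda$, takes the union of the cells $D$ with $c(D)$ crossed by $\Lambda$ onto $\Lambda\cap F$.
\end{lem}

\begin{proof}
The two face posets are opposite, so the two barycentric subdivisions are isomorphic.
The subsets in question are the subcomplexes spanned by corresponding sets of barycentres.
\end{proof}

\begin{prop}\label{prop:arr}
Let $G$ be virtually $\Z^n$ and act on $X$ without inversions.
There are a Euclidean space $E$ of dimension at most $n$ with a cocompact isometric $G$-action, a set $\W$ consisting of finitely many orbits of hyperplanes with codimension-1 stabilizers, a $G$-invariant sign $\sigma_0(\Lambda)$ for each $\Lambda\notin\W$, and affine functions $\ell_\Lambda\colon E\to\R$ for $\Lambda\in\W$, with unit gradients and $\ell_{g\Lambda}(gx)=\ell_\Lambda(x)$, such that the following hold.
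Write $H_\Lambda=\ell_\Lambda^{-1}(0)$.
\begin{enumerate}
\item[(a)] The gradients span $E$, and a bounded set meets $H_\Lambda$ for only finitely many $\Lambda$.
\item[(b)] A finite index subgroup $T$ acts on $E$ by translations, and any element of $T$ preserving $H_\Lambda$ stabilizes $\Lambda$.
\item[(c)] Partition $\W=\W_1\sqcup\dots\sqcup\W_m$ according to the direction of $H_\Lambda$.
For all $x_1,\dots,x_m\in E$, the sign vector equal to $\sgn\ell_\Lambda(x_i)$ on $\W_i$, and to $\sigma_0$ off $\W$, is a cube of $X$.
\item[(d)] If $G$ acts properly on $X$, then $\dim E=n$ and $G$ acts properly on $E$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $T_0\cong\Z^n$ be a finite index normal subgroup.
Fix a proper cocompact isometric action of $G$ on $E=\R^n$ in which $T_0$ is a lattice of translations.
Choose a subdivided Cayley graph $\Upsilon$, a $G$-map $\phi\colon\Upsilon\to X$ sending vertices to $0$-cubes and edges to $1$-cubes or $0$-cubes, and a $G$-map $q\colon\Upsilon^0\to E$.
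Note that $q$ is a quasiisometry.
For a halfspace $h$, let $[h]$ be the set of vertices that $\phi$ sends into $h$.

Call $\Lambda$ \emph{active} if it crosses the image of an edge.
There are finitely many $T_0$-orbits of active hyperplanes.
Distinct active hyperplanes induce distinct partitions of $\Upsilon^0$, since an edge crosses at most one of them.

Let $\Lambda$ be active, let $T_\Lambda=\stab_{T_0}(\Lambda)$, and let $A_\Lambda$ be the linear span of $T_\Lambda$.
The edges crossing $\Lambda$ form finitely many $T_\Lambda$-orbits, so $q$ sends their endpoints to a bounded neighbourhood of $A_\Lambda$.
Paths in $E$ can be uniformly approximated by paths in $\Upsilon$.
Hence, for large $R$, the preimage of each component of $E-N_R(A_\Lambda)$ lies in one of $[\Lambda^\pm]$.
There are three possibilities.
We call $\Lambda$ \emph{periodic} if $A_\Lambda=E$.
We call it \emph{essential} if there are two components and they correspond to different halfspaces.
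Otherwise $\Lambda$ is \emph{shallow}, and one of $[\Lambda^\pm]$ contains the preimage of $E-N_R(A_\Lambda)$.
Let $\W$ be the set of essential hyperplanes.
For these, $T_\Lambda$ has rank $n-1$ and $\stab_G(\Lambda)\backslash\Upsilon$ has two ends.

\emph{The signs $\sigma_0$.}
If $\Lambda\notin\W$, then $[\Lambda^+]$ has a density in $\Upsilon^0$, computed along preimages of large balls, and this density is $G$-invariant.
It is $0$ or $1$ unless $\Lambda$ is periodic.
Select $\Lambda^+$ if the density is at least $\frac12$, and $\Lambda^-$ otherwise.
This defines $\sigma_0$.

Two selected halfspaces intersect.
Otherwise both are periodic of density $\frac12$, so the complement of their union in $\Upsilon^0$ is periodic of density zero and hence empty.
Their hyperplanes would then induce the same partition.
A selected halfspace meets the preimage of every affine halfspace, so it meets both halfspaces of every essential hyperplane.
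Finally, a vertex $u$ of $\Upsilon$ lies in all but finitely many selected halfspaces.
Indeed, there are finitely many periodic hyperplanes, and for shallow $\Lambda$ we have $q(u)\in N_R(A_\Lambda+t)$ for only finitely many cosets $t+T_\Lambda$.

\emph{The functions $\ell_\Lambda$.}
Choose an integer $M\geq1$ such that $T=MT_0$ satisfies $T\cap A_\Lambda\subseteq T_\Lambda$ for all $\Lambda\in\W$.
For a halfspace $h$ of $\Lambda\in\W$, let $\nu_h$ be the unit normal of $A_\Lambda$ pointing to the side of $h$.
For each subspace $A=A_\Lambda$ fix one unit normal $\nu$, and work in the quotient of $\Upsilon^0$ by $T\cap A$.
There, each set $[h]$ with $\nu_h=\nu$ has finite symmetric difference with $P=\{u:\langle\nu,q(u)\rangle>0\}$.
For a set $B$ with this property put $\iota(B)=|B-P|-|P-B|$.
Then $\iota(tB)=\iota(B)+\iota(tP)$ for $t\in T$.
So $t\mapsto\iota(tP)$ is a homomorphism on $T/(T\cap A)\cong\Z$, and it equals $-\kappa\langle\nu,t\rangle$ for some $\kappa>0$.
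Define
\[
\ell_h(x)=\langle\nu,x\rangle+\iota([h])/\kappa,\qquad \ell_{h^c}=-\ell_h .
\]
These functions are $T$-equivariant, and they satisfy:
\begin{itemize}
\item[$(*)$] If $h,h'$ are disjoint halfspaces of distinct essential hyperplanes, then $\ell_h+\ell_{h'}$ is a negative constant.
\end{itemize}
Indeed, disjointness forces $\nu_{h'}=-\nu_h$, and $\iota$ is strictly monotone under inclusion.
Now replace $\ell_h(x)$ by the average of $\ell_{gh}(gx)$ over $g\in T\backslash G$.
This preserves the gradients and $(*)$, and makes the family $G$-equivariant.
Put $\ell_\Lambda=\ell_{\Lambda^+}$.

\emph{Verification.}
Property (b) holds by the choice of $T$.
Local finiteness holds because there are finitely many $T$-orbits in $\W$ and $T/(T\cap A_\Lambda)$ acts properly on $E/A_\Lambda$.
For (c), choose for each $\Lambda\in\W_i$ a halfspace $h$ with $\ell_h(x_i)\geq0$.
These pairwise intersect by $(*)$.
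There is a uniform $R'$ such that $u\in[h]$ whenever $\ell_h(q(u))>R'$.
So if $u\notin[h]$, then $0\leq\ell_h(x_i)\leq R'+|x_i-q(u)|$, which happens for only finitely many of the chosen $h$.
Together with the selected halfspaces, our choices therefore define a $0$-cube.
This proves (c).

To make the gradients span, replace $E$ by its quotient by $\bigcap_{\Lambda\in\W}A_\Lambda$.
If this rational subspace is nonzero, it contains a nontrivial element of $T$.
That element stabilizes every $\Lambda\in\W$, so it fixes the $0$-cubes just constructed.
This proves (d).
\end{proof}

\section{Cocompact Invariant Subcomplexes}

We keep the notation of Proposition~\ref{prop:arr}.
Let $Y$ be the union of the cubes in (c).
It is $G$-invariant, and we describe its cubes by their signs on $\W$ alone.

\begin{lem}\label{lem:Y}
The subcomplex $Y$ is an isometrically embedded product of $m\geq\dim E$ strings of cubes.
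There is $\rho>0$ such that, for every $x\in E$, any sign vector on $\W$ that equals $\sgn\ell_\Lambda(x)$ whenever $|\ell_\Lambda(x)|>\rho$ is a cube of $Y$.
\end{lem}

\begin{proof}
Move a point along a line perpendicular to the $H_\Lambda$ with $\Lambda\in\W_i$.
It meets a discrete periodic set of them, and each time finitely many signs switch, each sign switching only once.
The resulting sign vectors on $\W_i$, with their faces, form a string of cubes $C_i$.
Thus $Y=\prod C_i$, and any two of its $0$-cubes are joined in $Y$ by a path crossing no hyperplane twice.
We have $m\geq\dim E$ by (a).

Let $2\rho$ be less than the distance between any two distinct parallel $H_\Lambda$.
If $x$ is within $\rho$ of some $H_\Lambda$ with $\Lambda\in\W_i$, let $x_i$ be its projection to $H_\Lambda$, and otherwise let $x_i=x$.
The given sign vector is a face of the cube defined by $x_1,\dots,x_m$.
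\end{proof}

\begin{thm}\label{thm:iso}
Let $G$ be virtually $\Z^n$ and act on $X$ without inversions, not necessarily properly.
Then $G$ cocompactly stabilizes a contractible, isometrically embedded subcomplex of $Y$.
The subgroup $T$ cocompactly stabilizes an isometrically embedded combinatorial flat in $Y$ of dimension $\dim E$.
\end{thm}

\begin{proof}
Let $c(x)$ be the cube with sign vector $(\sgn\ell_\Lambda(x))$, and let $Z=\bigcup_{x\in E}c(x)$.
The cubes $c(x)$ correspond to the cells of the arrangement $\{H_\Lambda\}$.
These cells are bounded and form finitely many orbits, so $Z$ is cocompact.
A nonempty intersection $c(x)\cap c(y)$ equals $c(\frac{x+y}2)$.
By the nerve lemma, $Z$ is homotopy equivalent to the order complex of the poset of cubes $c(x)$, which is a triangulation of $E$.

Let $u\in c(x)$ and $v\in c(y)$ be $0$-cubes.
For each $\Lambda$ separating them, choose a zero $z_\Lambda$ of $\ell_\Lambda$ on the segment $[x,y]$.
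Starting from $u$, switch the signs of these hyperplanes one at a time, in the order in which the $z_\Lambda$ occur.
Since the functions are affine, the sign vectors just before and just after switching $\Lambda$ are $0$-cubes of $c(z_\Lambda)$.
This gives a geodesic from $u$ to $v$ in $Z$.

For the second statement put $\ell'_\Lambda=\ell_\Lambda+\eta_\Lambda$, where $\eta_\Lambda\in(0,\rho)$ depends only on the $T$-orbit of $\Lambda$.
By Lemma~\ref{lem:Y}, the sign vectors of the $\ell'_\Lambda$ are cubes $c'(x)$ of $Y$.
By (b), the functions vanishing at a common point belong to distinct $T$-orbits.
A linear dependence among their gradients would thus impose one of countably many nontrivial affine conditions on $\eta$.
Choose $\eta$ to avoid these.
Then every face of $c'(x)$ is $c'(y)$ for some nearby $y$.
By Lemma~\ref{lem:dual} the union of the $c'(x)$ is a combinatorial flat.
It is cocompact and isometrically embedded by the arguments used for $Z$.
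\end{proof}

\begin{cor}\label{cor:polycyclic}
Let a virtually polycyclic group $G$ act on $X$ without inversions.
Then $G$ cocompactly stabilizes a contractible, isometrically embedded subcomplex.
A finite index subgroup cocompactly stabilizes an isometrically embedded combinatorial flat, possibly a point.
\end{cor}

\begin{proof}
By~\cite[Theorem~1.5]{Genevois}, there is a finite index polycyclic subgroup $H$ whose elements with bounded orbits form a normal subgroup $B$ with $H/B$ free abelian.
We may take $H$, and hence $B$, normal in $G$.
As $B$ is a product of finitely many cyclic subgroups, it has bounded orbits.
So some $0$-cube $x$ has finite $B$-orbit~\cite[Theorem~11.7]{Roller}.

Choose a geodesic from $x$ to $sx$ for each $s$ in a finite generating set of $G$.
Since $B$ is normal and intervals are finite, some finite index characteristic subgroup $B_0\leq B$ fixes these geodesics pointwise.
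It therefore fixes the connected union of their $G$-translates.
The component of the graph of $B_0$-fixed $0$-cubes containing this union is a connected median subalgebra.
Hence it spans an isometrically embedded CAT(0) subcomplex~\cite[Lemma~2.11]{HP}.
Apply Theorem~\ref{thm:iso} to the action of the virtually abelian group $G/B_0$ on this subcomplex.
\end{proof}

\section{Proof of Main Theorem}

We begin with a local model.
It replaces each coordinate hyperplane of $\R^I$ by four piecewise linear copies, bent so that each orthant supports a cutoff function that is affine on every cell.
Let $I$ be finite and $r>0$, and write $s^+=\max(s,0)$.
For $a\in\R^I$ and $v\in I$ put
\[
b_v=(r-|a_v|)^+,\qquad f_v=\sum_{u\in I}\min(b_u,b_v),\qquad t=\Big(\frac r2-\sum_{u\in I}b_u\Big)^+ .
\]
The \emph{position} $\pi_v(a)\in\{-4,\dots,4\}$ is $\sgn(a_v)$ multiplied by
\[
\begin{cases}
4&\text{if }|a_v|>r,\\
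3&\text{if }|a_v|=r,\\
2&\text{if }|a_v|<r\text{ and }f_v<r/2,\\
1&\text{if }f_v=r/2,\\
0&\text{if }f_v>r/2.
\end{cases}
\]
Since $f_v\geq b_v$, a nonzero position has $|a_v|\geq r/2$.
Let $S_\pi$ be the set of points with position vector $\pi$.
We say that $\pi'$ \emph{specializes} $\pi$ if it is obtained by changing some, possibly none, of the even entries by $\pm1$.

\begin{lem}\label{lem:grid}
Each nonempty $S_\pi$ is a relatively open convex polyhedron on which $t$ is affine.
Either $t=0$ on $S_\pi$, or $t>0$ on $S_\pi$ and no entry of $\pi$ is zero.
For every $\pi$, the closure of $S_\pi$ is the union of the $S_{\pi'}$ with $\pi'$ specializing $\pi$.
\end{lem}

\begin{proof}
By symmetry assume that all $\pi_v\geq0$.
Entries $4$ and $3$ impose $a_v>r$ and $a_v=r$.
Let $J=\{v:\pi_v\leq1\}$ and $P=\{v:\pi_v=2\}$.
We have $f_v=f(b_v)$, where $f(\theta)=\sum_u\min(b_u,\theta)$ increases strictly on $[0,\max b_u]$, up to the value $\sum b_u$.

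If $J=\emptyset$, the remaining conditions are $a_v<r$ for $v\in P$ and $\sum_P(r-a_v)<r/2$.
Here $t=r/2-\sum_P(r-a_v)>0$.
If $J\neq\emptyset$, then $t=0$.
In this case the solution of $f(\theta)=r/2$ in $[0,\max b_u]$ is the affine function
\[
\theta=\frac1{|J|}\Big(\frac r2-\sum_{v\in P}(r-a_v)\Big),
\]
and the remaining conditions are equivalent to
\[
r-\theta<a_v<r\ \ (\pi_v=2),\qquad a_v=r-\theta\ \ (\pi_v=1),\qquad |a_v|<r-\theta\ \ (\pi_v=0).
\]
This proves the first two statements.

By continuity, the position vector of a limit point of $S_\pi$ specializes $\pi$.
For the converse, it suffices by induction to show that one odd entry $\pi'_v$ of a point of $S_{\pi'}$ can be changed by $\pm1$ by an arbitrarily small move that keeps all other entries.
Move $a_v$ slightly in the required direction, and reset $a_u=r-\theta$, with the new $\theta$, for the other entries equal to $1$.
The required inequalities are immediate except for the change $1\to2$.
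There $b_v$ decreases, and either $J$ becomes empty and $\sum b_u$ drops below $r/2$, or $\theta$ increases.
So they hold in that case too.
\end{proof}

\begin{thm}\label{thm:main}
\mainstatement
\end{thm}

\begin{proof}
The statement about $Y$ and parts (1) and (2) follow from Proposition~\ref{prop:arr}, Lemma~\ref{lem:Y} and Theorem~\ref{thm:iso}.
Part (4) is Haglund's theorem applied to $Y$ when $n=1$, and is Theorem~\ref{thm:plane} below when $n=2$.
We prove (3).
Write $N=4p$, so that $p>n$, and note that $G$ acts freely on the $0$-cubes.

\smallskip\emph{Step 1: Colours.}
Choose $0<\gamma_1<\dots<\gamma_p<\rho/2$ so that there are no $x\in E$ and $\Lambda_1,\dots,\Lambda_p\in\W$ with $\ell_{\Lambda_j}(x)=\gamma_j$ for all $j$.
As $p>n$, this excludes only countably many proper affine subspaces of $\R^p$.
Let $V=\W\times\{1,\dots,p\}$.
For $v=(\Lambda,j)$, call $j$ the \emph{colour} of $v$ and put $\ell_v=\ell_\Lambda-\gamma_j$.
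Write $\ell(x)=(\ell_v(x))_{v\in V}$.

By cocompactness there is $r_0>0$, with $4r_0$ less than $\rho$ and all $\gamma_{j+1}-\gamma_j$, such that:
\begin{itemize}
\item[$(\dagger)$] For each $x\in E$ there is a colour $j$ such that $|\ell_v(x)|>2r_0$ for all $v$ of colour $j$.
\end{itemize}
Let $K$ bound the number of $v$ with $|\ell_v(x)|\leq3r_0$, uniformly in $x$.

Let $0<r\leq r_0$, and let $a\in\R^V$ have $|a_v|>r$ for all but finitely many $v$.
Applying the local model to each colour separately gives positions $\pi_v(a)$ and cutoffs $t_1(a),\dots,t_p(a)$.
For $r=0$ we let all $b_v$, $f_v$ and $t_j$ be zero.
If $t_j(a)>0$, the signs of the coordinates of colour $j$ form a sign vector $y_j(a)$ on $\W$ without zeros.

\smallskip\emph{Step 2: The perturbation.}
Let $\eps=1/(10(K+p))$.
For each colour $j$, each $0$-cube $y$ of $Y$ and each $v\in V$, choose $\eta^{j,y}_v\in(0,\eps)$ with $\eta^{j,gy}_{gv}=\eta^{j,y}_v$.
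We choose these uniformly and independently at random, one for each of the countably many orbits of triples.
Put $\eta^{j,y}=0$ if the sign vector $y$ is not a $0$-cube of $Y$, and define
\[
\delta(a)=\sum_{j\,:\,t_j(a)>0}t_j(a)\,\eta^{j,y_j(a)}\in\R^V .
\]
This is continuous in $(a,r)$, because $y_j$ changes only where $t_j$ vanishes.
In the supremum norm, $\|\delta\|\leq r/20$.
Along a segment on which at most $K$ of the $b_v$ are ever nonzero, the changes in $\delta$, $a$ and $r$ satisfy
\[
\|\Delta\delta\|\leq\tfrac1{10}\big(\|\Delta a\|+|\Delta r|\big).
\]
So for $x\in E$ and $r\in[0,r_0]$, the map $a\mapsto\ell(x)+\delta(a)$ is a contraction of the ball $\|a-\ell(x)\|\leq r_0$.
Denote its fixed point by $a(x,r)=\ell(x)+\omega(x,r)$.
Applying the same estimate to nearby fixed points gives
\begin{equation}\label{eq:lip}
\|\omega\|\leq r/20,\qquad \|\Delta\omega\|\leq\tfrac19\big(|\Delta x|+|\Delta r|\big).
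\end{equation}
By uniqueness, $a$ is $G$-equivariant.
Locally it is determined by finitely many piecewise linear equations, so each $a_v$ is piecewise linear in $(x,r)$.

\smallskip\emph{Step 3: Cells.}
Let $r\in(0,r_0]$ be rational, and let $D_\pi$ be the set of $x\in E$ for which $a(x,r)$ has position vector $\pi$.
We claim that almost surely, for all such $r$:
\begin{enumerate}
\item[(i)] The nonempty $D_\pi$ form a locally finite partition of $E$ into bounded, relatively open, convex polyhedra.
The closure of a nonempty $D_\pi$ is the union of the $D_{\pi'}$ with $\pi'$ specializing $\pi$.
\item[(ii)] If $D_{\pi'}\neq\emptyset$ and $\pi'$ specializes $\pi$, then $D_\pi\neq\emptyset$.
\end{enumerate}

If $|\ell_v(x)|>2r_0$, then $v$ has position $4\sgn\ell_v(x)$ at $x$.
This gives local finiteness.
It also shows that any two points sufficiently far apart have positions $4$ and $-4$ for some $v$.
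So the cells are uniformly bounded, and cells related by specialization are uniformly close.

We may therefore work in a large open ball $B$ about the origin, of integer radius, containing the closures of the cells under consideration.
Let $I$ be the finite set of $v$ such that $|\ell_v|\leq2r_0$ somewhere on $B$.
The other positions are constant on $B$ and equal to $\pm4$, and we suppress those coordinates.
Thus $\ell$ is an affine map $E\to\R^I$.
We consider only vectors $\pi$ with at most $K$ entries other than $\pm4$, which includes all those in (i) and (ii).
Let $S_\pi\subseteq\R^I$ be the product, over the colours, of the sets in Lemma~\ref{lem:grid}.

On $\overline{S_\pi}$, the map $\delta$ agrees with an affine map $\delta_\pi$ whose linear part has norm at most $\frac1{10}$.
So $\Phi_\pi=\mathrm{id}-\delta_\pi$ is an affine isomorphism.
By uniqueness of the fixed point, for $x\in B$ we have
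\[
x\in D_\pi\iff\ell(x)\in\Phi_\pi(S_\pi),\qquad a(x,r)\in\overline{S_\pi}\iff\ell(x)\in\Phi_\pi(\overline{S_\pi}).
\]
If an affine subspace meets a relatively open convex set, then intersecting with it commutes with taking the closure of that set.
Hence (i) follows from Lemma~\ref{lem:grid}.

Next we show that almost surely $\ell(E)$ is transverse to $\Phi_\pi(S_\pi)$ whenever $D_\pi\cap B\neq\emptyset$.
By $(\dagger)$ and Lemma~\ref{lem:Y}, we need only consider $\pi$ for which all entries of some colour $j$ are $\pm4$, and their signs form a $0$-cube $y$ of $Y$.
Then $t_j=r/2$ on $S_\pi$.
So $\Phi_\pi(S_\pi)$ is the translate by $-\frac r2(\eta^{j,y}_v)_{v\in I}$ of a set depending only on the parameters of the other colours.
Since $y$ has trivial stabilizer, the coordinates of this translation are independent.
If the directions of $\ell(E)$ and $\Phi_\pi(S_\pi)$ do not span $\R^I$, the two sets therefore meet with probability zero.
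There are countably many triples $(r,B,\pi)$, so we can fix $\eta$ for which transversality always holds.

To prove (ii), take $x\in D_{\pi'}$ and let $z=\ell(x)$.
By Lemma~\ref{lem:grid}, the set $S'=\Phi_{\pi'}(S_{\pi'})$ lies in the closure of $S=\Phi_\pi(S_\pi)$.
Choose $w\in S$.
By transversality, $w-z=d\ell(\xi)+\tau$ with $\tau$ tangent to $S'$.
For small $\lambda>0$,
\[
\ell(x+\lambda\xi)=(1-\lambda)\Big(z-\frac{\lambda}{1-\lambda}\tau\Big)+\lambda w
\]
is a proper convex combination of a point of $S'$ and a point of $S$.
It therefore lies in $S$, so $x+\lambda\xi\in D_\pi$.

\smallskip\emph{Step 4: The subcomplex.}
Give $Y$ a coordinate in $[-1,1]$ for each $\Lambda\in\W$.
Let $x\in D_\pi$.
By the choice of $r_0$, for each $\Lambda$ the sequence $\pi_{(\Lambda,1)},\dots,\pi_{(\Lambda,p)}$ has the form
\[
4,\dots,4,\ *,\ -4,\dots,-4,
\]
where $*$ is arbitrary, so it is determined by its sum.
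All its entries equal $4\sgn\ell_\Lambda(x)$ if $|\ell_\Lambda(x)|>\rho$.
By Lemma~\ref{lem:Y}, the coordinates $\frac1N\sum_j\pi_{(\Lambda,j)}$ define a point of $Y$.
This point is the centre of a cube $c(\pi)$ of $Y_N$, and distinct $\pi$ give distinct cubes.

The hyperplanes of $Y_N$ correspond to pairs $(v,i)$ with $v\in V$ and $i\in\{\pm1,\pm3\}$, where $(v,i)$ crosses $c(\pi)$ exactly when $\pi_v=i$.
The faces of $c(\pi)$ are obtained by changing odd entries of $\pi$ by $\pm1$.
By (ii), the cubes $c(\pi)$ are all the cubes of a subcomplex $F\subseteq Y_N$.
It is $G$-invariant and cocompact.
By (i) and Lemma~\ref{lem:dual}, there is a homeomorphism $E\to F$ under which the hyperplane $(v,i)$ corresponds to the set $\{\pi_v=i\}\subseteq E$.

\smallskip\emph{Step 5: Hyperplanes.}
It remains to show that, for small $r$, each of these sets is homeomorphic to $\R^{n-1}$.
There are finitely many orbits, so we may fix $v=(\Lambda,j)$.
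Let $H_v=\ell_v^{-1}(0)$.
The set $\{\pi_v=\pm3\}$ is given by $\ell_v+\omega_v=\pm r$, and by~\eqref{eq:lip} it is the graph of a continuous function on $H_v$.
By symmetry it remains to treat $\{\pi_v=1\}$.

Let $M=\{0\leq\ell_v\leq r_0/3\}$, and let $\psi(x,s)$ be the value of $f_v-s/2$ at $a(x,s)$, computed with $s$ in place of $r$.
If $s>0$ and $\psi(x,s)=0$, then $s/2\leq|a_v|<s$.
By~\eqref{eq:lip}, $\ell_v(x)$ then has the sign of $a_v$, and $0<|\ell_v(x)|<2s$.

Fix $x\in M-H_v$.
For small $s>0$ we have $b_v=0$ and $\psi<0$.
For $s=r_0$ we have $b_v>r_0/2$ and $\psi>0$.
By~\eqref{eq:lip}, each $s-|a_u(x,s)|$ increases with $s$ at rate at least $\frac89$.
So once $b_v>0$, the function $\psi$ increases at rate at least $\frac89-\frac12$.
Hence $\psi(x,\cdot)$ has a unique positive zero $R(x)$.
Put $R=0$ on $H_v$.
The graph of $R$ is the closed polyhedron
\[
\{(x,s)\in M\times[0,r_0]:\psi(x,s)=0,\ \ell_v(x)\leq2s\},
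\]
so $R$ is continuous and piecewise linear.
For $r\leq r_0/6$ we have $\{\pi_v=1\}=R^{-1}(r)$.

The function $R$ descends to the compact manifold $M/\stab_T(\Lambda)$, which is the product of an $(n-1)$-torus and an interval.
There it vanishes exactly on one boundary component.
For small $r$, the set $R^{-1}[0,r]$ is a regular neighbourhood of that component with frontier $R^{-1}(r)$, and so it is a collar~\cite[Chapter~3]{RS}.
Lifting the collar to $M$ shows that $\{\pi_v=1\}$ is homeomorphic to $H_v$.
Thus $F$ is a combinatorial $n$-flat for all sufficiently small rational $r$.
\end{proof}

\section{Wise's Problem}

In rank two the hyperplanes already present are enough to control the bending.

\begin{thm}\label{thm:plane}
Let $G$ be torsion-free and virtually $\Z^2$, acting properly and without inversions on $X$.
Then $G$ cocompactly stabilizes a combinatorial $2$-flat in $Y$.
\end{thm}

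\begin{proof}
Here $G$ acts freely on the plane $E$.
Call the distinct $H_\Lambda$ \emph{lines}, their intersection points \emph{nodes}, and the segments between consecutive nodes \emph{edges}.
Choose $s>0$ so that the disc of radius $3s$ about a node meets only the lines through that node.

For each node $z$ and each $\Lambda$ with $z\in H_\Lambda$, choose a parameter $\eta^z_\Lambda\in(0,1)$, with one generic value for each $G$-orbit of pairs.
The parameters at a single node are independent, since the action is free.
Define $\delta_\Lambda$ on $H_\Lambda$ to be $\eta^z_\Lambda$ within distance $s$ of $z$, and affine on the remaining \emph{middle part} of each edge.
Extend it to $E$ by orthogonal projection.
For small $\eps\in(0,\rho)$ put $u_\Lambda=\ell_\Lambda+\eps\delta_\Lambda$.
The zero set $L_\Lambda$ of $u_\Lambda$ is a graph over $H_\Lambda$.
By Lemma~\ref{lem:Y}, each sign vector $(\sgn u_\Lambda(x))$ is a cube of $Y$.

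The curves $L_\Lambda$ cross transversely and have no triple points.
Near a node they are straight and independently translated, so this is clear there.
All other crossings are between straight segments over a middle part.
The heights $h_i,h_i'$ of the ends of the $i$th segment are two parameters, multiplied by the same factor $\pm\eps$, but the same parameters may occur at both ends.
If three segments were concurrent for generic parameters, then $h'_i-h'_j=\mu(h_i-h_j)$ would hold identically for these three, with $\mu$ constant.
Comparing variables gives $h_i'=h_i$, so the segments would be parallel and disjoint, a contradiction.

We claim that the set $U$ of points with a given sign vector $\sigma$ is connected.
Let $P$ be the set of $x$ with $\sigma(\Lambda)\ell_\Lambda(x)\geq0$ for all $\Lambda$, and with $\ell_\Lambda(x)=0$ whenever $\sigma(\Lambda)=0$.
For small $\eps$, the lines within $\eps$ of a point of $U$ have a common point at distance $O(\eps)$ from it, and the nearest such point lies in $P$.
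So, if $U$ is nonempty, $P$ is a closed cell of the arrangement of lines and $U$ lies within $O(\eps)$ of $P$.
All constants below are uniform by cocompactness, and the functions $\eps\delta_\Lambda$ are $O(\eps)$-Lipschitz.

If $P$ is a node, then near $P$ each $u_\Lambda$ is affine or has constant sign, so $U$ is convex.

If $P$ is an edge of a line $H$, then the part of $U$ over the middle of $P$ is convex for the same reason.
Slide any other point of $U$ parallel to $H$ until it lies over the middle.
During the slide, $u_\Lambda$ is constant if $H_\Lambda=H$.
For the other lines through the nearby node, $\sigma(\Lambda)\ell_\Lambda$ increases at a definite rate, so $\sigma(\Lambda)u_\Lambda$ increases.
The remaining functions keep their signs.
So the slide stays in $U$.

If $P$ is a polygon, fix an interior point $o$ and $\beta>0$ with $\sigma(\Lambda)\ell_\Lambda(o)\geq2\beta$ for all $\Lambda$.
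Along the segment from $x\in U$ to $o$, each $\sigma(\Lambda)\ell_\Lambda$ either stays above $\beta$ or increases at a definite rate.
So the segment lies in $U$.
This proves the claim.

Thus the crossings, arcs and regions determined by the curves have pairwise distinct sign vectors.
The regions are bounded.
They are also simply connected, because each curve is unbounded and connected.
The dual square complex is therefore homeomorphic to $\R^2$.
Sending each of its cells to the cube with the corresponding sign vector embeds it equivariantly in $Y$, and the preimage of a hyperplane $\Lambda$ of $Y$ is the line $L_\Lambda$.
\end{proof}

\begin{exmp}\label{ex:inversion}
Let $\Z^2$ act on $\R^2\times[0,1]$ by unit translations, with one generator also reflecting the interval.
The source of any equivariant combinatorial map from a square complex homeomorphic to $\R^2$ has a hyperplane mapping to $\R^2\times\{\frac12\}$.
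If it had only one, $\Z^2$ would act freely by automorphisms on a simplicial line or circle, which is impossible.
So Problem~\ref{prob:Wise} has a negative answer if inversions are allowed.
\end{exmp}

\section{Lower Bounds}

Let $C=\bigcup_{k\in\Z}[k,k+1]^2\subseteq\R^2$, a string of squares.
Let $e_0$ be the translation by $(1,1)$, and let $\tau$ be the reflection exchanging the two coordinates.

\begin{exmp}\label{ex:torsion}
The group $\langle e_0,\tau\rangle\cong\Z\times\Z/2$ acts properly and without inversions on $C$.
On an invariant line, $\tau$ would be an involution preserving both ends, and hence the identity.
But $\tau$ fixes no $1$-cube of any $C_N$.
So parts (3) and (4) of Theorem~\ref{thm:main} fail for groups with torsion.
\end{exmp}

\begin{thm}\label{thm:sharp}
\sharpstatement
\end{thm}

\begin{proof}
Let $d=n-1$ and $X=C\times\R^d$.
Let $e_0$ act on the first factor.
For $1\leq i\leq d$, let $e_i$ act by $\tau$ on $C$ and by the $i$th unit translation on $\R^d$.
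This is a free, cocompact action of $\Z^n$ without inversions.
Suppose that $F\subseteq X_N$ is an invariant subcomplex homeomorphic to $\R^n$.

\emph{A colouring.}
We use locally finite cellular chains in $X_N$ with coefficients in $\Z/2$.
Let $F^+$ and $F^-$ be the products of $\R^d$ with the upper and lower boundary paths of $C$.
The inclusions of $F^\pm$ in $X$ are proper homotopy equivalences.
So is the inclusion of $F$, since it covers a homotopy equivalence of compact complexes.
Hence $F$, $F^+$ and $F^-$ all represent the nonzero class in $H_n^{\mathrm{lf}}(X;\Z/2)\cong\Z/2$.
Write $F+F^+=\partial U$.
For $i\geq1$ we get $\partial(U+e_iU)=F^++F^-$, which is also the boundary of the sum of all $(n+1)$-cubes.
There are no nonzero $(n+1)$-cycles, so $e_iU$ is the complement of $U$.

Fix a square $Q$ of $C_N$ with $\tau Q=Q$.
Colour a $d$-cube $c$ of the subdivided $\R^d$ black if $Q\times c$ belongs to $U$, and white otherwise.
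Every unit coordinate translation exchanges the colours.
Let $\Sigma$ be the union of the $(d-1)$-cubes between differently coloured cubes.
Then
\[
F\cap(\operatorname{int}Q\times\R^d)=\operatorname{int}Q\times\Sigma .
\]

\emph{A parity condition.}
Identify the $d$-cubes at a given $0$-cube of the subdivided $\R^d$ with $\{0,1\}^d$, and let $L$ be the set of black ones.
We claim that every face $\Phi$ of $\{0,1\}^d$ that meets $L$ has an odd number of nonempty faces contained in $L$.

Let $k=\dim\Phi$.
If $\Phi\subseteq L$, the number is $3^k$.
Otherwise $\Phi$ is the set of $d$-cubes containing some $(d-k)$-cube $e$ of $\Sigma$.
The link of $e$ in $\R^d$ is a $(k-1)$-sphere whose simplices correspond to the proper nonempty faces of $\Phi$.
Let $A$ and $A'$ be the unions of its black and its white facets.
Then $A\cap A'$ is the link of $e$ in $\Sigma$, which is the link of $Q\times e$ in the manifold $F$.
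So $A\cap A'$ has the homology of $S^{k-2}$.
As $A$ and $A'$ are proper subcomplexes of the sphere, the Mayer--Vietoris sequence shows that both are acyclic over $\Z/2$.
In particular $A'$ has an odd number of simplices.
These correspond to the proper faces of $\Phi$ that are not contained in $L$.
Since $3^k-1$ is even, the claim follows.

\emph{Counting.}
By Lemma~\ref{lem:lopsided}, each $0$-cube is a corner of at most $2^{d-1}\sqrt d$ of the $(d-1)$-cubes of $\Sigma$.
The colouring descends to the torus $\R^d/2\Z^d$, which has $(2N)^d$ vertices.
Each row of $2N$ cubes changes colour at least twice.
So $\Sigma$ has at least $d(2N)^d/N$ cubes of dimension $d-1$ in the torus, each with $2^{d-1}$ corners.
Thus $d/N\leq\sqrt d$, that is, $N\geq\sqrt{n-1}$.

\emph{The case $n=2$.}
Now $\Sigma$ is an infinite subset of $\R$, so $F$ contains squares $Q\times\{y_i\}$ with $y_1<y_2<y_3$.
If $F$ is isometrically embedded, it contains the segment $\{w\}\times[y_1,y_3]$ for each corner $w$ of $Q$, since this is the unique geodesic between its ends.
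Join the centres of the three squares to three corners of the middle square, using half-diagonals and these segments.
This embeds $K_{3,3}$ in $F\cong\R^2$, which is impossible.
\end{proof}

\appendix
\section{Lopsided Sets}

The sets in the next lemma are lopsided in the sense of~\cite{Lawrence}, and the counting identities in its proof belong to that theory; see~\cite{BCDK}.
The final estimate is the usual bound on the edge boundary of a monotone family.
We give a direct proof.

\begin{lem}\label{lem:lopsided}
Call $L\subseteq\{0,1\}^d$ \emph{odd} if every face meeting $L$ has an odd number of nonempty faces contained in $L$.
If $L$ is odd, then at most $2^{d-1}\sqrt d$ edges of the cube have exactly one endpoint in $L$.
\end{lem}

\begin{proof}
Fix a coordinate $i$.
Let $L_0,L_1\subseteq\{0,1\}^{d-1}$ be the two halves of $L$, which are odd, and let $L^i=L_0\cap L_1$.
Write $\chi$ for the number of nonempty faces contained in a set.
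For a face $\Phi$ of $\{0,1\}^{d-1}$,
\[
\chi\big(L\cap(\Phi\times\{0,1\})\big)=\chi(L_0\cap\Phi)+\chi(L_1\cap\Phi)+\chi(L^i\cap\Phi).
\]
If $\Phi$ meets both $L_0$ and $L_1$, the last term must be odd.
So $L^i$ is odd, and it is nonempty whenever both halves are.
Iterating over the coordinates in a set $I$ gives an odd set $L^I$, whose points are the faces contained in $L$ with direction set $I$.

Let $\mathcal S(L)=\{I:L^I\neq\emptyset\}$, and let $i\notin I$.
Then $I\in\mathcal S(L)$ if and only if $I\in\mathcal S(L_0)\cup\mathcal S(L_1)$.
Applying the previous paragraph to $L^I$ shows that $I\cup\{i\}\in\mathcal S(L)$ if and only if $I\in\mathcal S(L_0)\cap\mathcal S(L_1)$.
Hence $|\mathcal S(L)|=|\mathcal S(L_0)|+|\mathcal S(L_1)|$, and $|\mathcal S(L)|=|L|$ by induction on $d$.
The same identity for $L^i$ says that $|L^i|$ is the number of $I\in\mathcal S(L)$ containing $i$.
The number of edges with exactly one endpoint in $L$ is therefore
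\[
d|L|-2\sum_i|L^i|=\sum_{I\in\mathcal S(L)}\big(d-2|I|\big)\leq\frac12\sum_{I\subseteq\{1,\dots,d\}}\big|d-2|I|\big|\leq2^{d-1}\sqrt d .
\]
The last step is the Cauchy--Schwarz inequality, since $(d-2|I|)^2$ has mean $d$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AH} P.~Azuelos and M.~Hagen, \emph{Periodic quasiflats in hierarchically hyperbolic spaces}, arXiv:2608.01513.

\bibitem{BCDK} H.-J.~Bandelt, V.~Chepoi, A.~Dress and J.~Koolen, \emph{Combinatorics of lopsided sets}, European J. Combin. \textbf{27} (2006), 669--689.

\bibitem{BHV} M.~Boege, G.~Hinojosa and A.~Verjovsky, \emph{Any smooth knot $\mathbb S^n\hookrightarrow\R^{n+2}$ is isotopic to a cubic knot contained in the canonical scaffolding of $\R^{n+2}$}, arXiv:0905.4053.

\bibitem{deBruijn} N.~G.~de Bruijn, \emph{Algebraic theory of Penrose's non-periodic tilings of the plane I, II}, Indag. Math. \textbf{43} (1981), 39--66.

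\bibitem{Funar} L.~Funar, \emph{Cubulations, immersions, mappability and a problem of Habegger}, arXiv:math/9804046.

\bibitem{Genevois} A.~Genevois, \emph{Median sets of isometries in CAT(0) cube complexes and some applications}, arXiv:1902.04883.

\bibitem{HP} M.~Hagen and H.~Petyt, \emph{Projection complexes and quasimedian maps}, Algebr. Geom. Topol. \textbf{22} (2022).

\bibitem{Haglund} F.~Haglund, \emph{Isometries of CAT(0) cube complexes are semi-simple}, arXiv:0705.3386.

\bibitem{Lawrence} J.~Lawrence, \emph{Lopsided sets and orthant-intersection by convex sets}, Pacific J. Math. \textbf{104} (1983), 155--173.

\bibitem{Roller} M.~Roller, \emph{Poc sets, median algebras and group actions}, Habilitationsschrift, Universit\"at Regensburg, 1998.

\bibitem{RS} C.~P.~Rourke and B.~J.~Sanderson, \emph{Introduction to piecewise-linear topology}, Springer, 1972.

\bibitem{Sageev} M.~Sageev, \emph{Ends of group pairs and non-positively curved cube complexes}, Proc. London Math. Soc. (3) \textbf{71} (1995), 585--617.

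\bibitem{Woodhouse} D.~J.~Woodhouse, \emph{A generalized axis theorem for cube complexes}, Algebr. Geom. Topol. \textbf{17} (2017), 2737--2751.

\end{thebibliography}

\end{document}
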